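# Strict separation and optimal control for a membrane–fluid model with logarithmic potential in two and three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Navier–Stokes equations coupled with a sixth-order Cahn–Hilliard equation, with variable viscosity and mobility. For the logarithmic potential we prove that every weak solution separates instantly from the pure phases, also in three dimensions. The separation bound uses only the energy, so it applies to Leray-type solutions. Without the fluid, this answers a question of Schimperna and Wu. We then extend the optimal control theorem of Signori and Wu to the logarithmic potential, variable mobility and all finite-energy initial data. The extension holds in two dimensions, for three-dimensional Stokes flow, and, under a Serrin condition, for three-dimensional Navier–Stokes flow. We also prove second-order optimality conditions and generic uniqueness of the optimal control.

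## 1. Introduction and results

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded smooth domain, and let $Q=\Omega\times(0,T)$. We consider
$$
\begin{aligned}
&\partial_tv+\kappa(v\cdot\nabla)v-\operatorname{div}(2\nu(\varphi)Dv)+\nabla\pi=\mu\nabla\varphi+u,\qquad \operatorname{div}v=0,\\
&\partial_t\varphi+v\cdot\nabla\varphi=\operatorname{div}(m(\varphi)\nabla\mu),\\
&\mu=-\Delta\omega+(f'(\varphi)+\eta)\omega,\qquad \omega=-\Delta\varphi+f(\varphi),
\end{aligned}\tag{1.1}
$$
with $v=0$ and $\partial_n\varphi=\partial_n\omega=\partial_n\mu=0$ on $\partial\Omega$, and with initial data $(v_0,\varphi_0)$. Here $Dv$ is the symmetric gradient and $\eta\in\mathbb R$. The value $\kappa=1$ gives Navier–Stokes flow and $\kappa=0$ gives Stokes flow. The functions $\nu,m\in C^2(\mathbb R)$ are positive. We have $f=F'$, where $F:I\to\mathbb R$ is of one of two types.

* **(R)** $I=\mathbb R$, $F\in C^5$, $F''$ is bounded below, and $(sf(s)-2F(s))/s^2\to+\infty$ as $|s|\to\infty$.
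* **(L)** $I=(-1,1)$ and $F(s)=\frac{1+s}2\ln(1+s)+\frac{1-s}2\ln(1-s)-\frac\lambda2s^2$ with $\lambda\in\mathbb R$. Thus $f(s)=\beta(s)-\lambda s$ with $\beta=\operatorname{artanh}$.

Let $\mathcal U=L^2(Q)^d$. Given $u^-\le u^+$ in $\mathcal U$, put $\mathcal U_{ad}=\{u:u^-\le u\le u^+\}$, with inequalities understood componentwise. Problem **(CP)** is to minimize
$$
J=\frac{\alpha_1}2\|\varphi-\varphi_Q\|^2_{L^2(Q)}+\frac{\alpha_2}2\|\varphi(T)-\varphi_\Omega\|^2_{L^2(\Omega)}+\frac{\alpha_3}2\|u-u_Q\|_{\mathcal U}^2
$$
over all $u\in\mathcal U_{ad}$ and all corresponding weak solutions. Here $\alpha_i\ge0$, and the target $\zeta=(\varphi_Q,\varphi_\Omega,u_Q)$ lies in $\mathcal T=L^2(Q)\times L^2(\Omega)\times\mathcal U$.

### 1.1. Previous results

Signori and Wu [12, Theorems 2.9–2.12], building on Wu and Yang [13], treat $d=2$, $\kappa=1$, $u_Q=0$, regular potentials, and data $(v_0,\varphi_0)\in H^1\times H^5$. They prove existence of an optimal control and Fréchet differentiability of the control-to-state map. They prove the optimality condition in adjoint form for $m\equiv1$, and leave variable mobility to the reader.

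Colli, Gilardi, Signori and Sprekels study the problem without fluid in [5]. The same authors [6] and Bag [1] obtain first-order conditions and sparsity for a three-dimensional Brinkman coupling with constant viscosity and mobility. All these works use regular potentials.

For (L), without fluid and with $m\equiv1$, Schimperna and Wu [9] prove well-posedness for $d\le3$. They prove the *strict separation property*, $\|\varphi(t)\|_\infty\le1-\delta$ for $t\ge\tau>0$, when $d\le2$. They leave $d=3$ open, and the question is restated in [4]. I know of no later solution, and of no well-posedness or control result for (1.1) in case (L).

### 1.2. Setting

Write $H=L^2(\Omega)$, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$, and $V=H^1(\Omega)$. The $L^p$ norm is $\|\cdot\|_p$. Let $B=1-\Delta$ with Neumann conditions, let $H^s_N=D(B^{s/2})$, and let $H_N^{-s}$ be its dual. On $V^*$ we use the norm $\|y\|_*^2=\langle y,B^{-1}y\rangle$.

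The spaces $H_\sigma$, $V_\sigma$ and $W_\sigma=H^2\cap V_\sigma$ are the usual solenoidal spaces for the no-slip condition. We denote the Leray projection by $P$ and put $A=-P\Delta$. Set
$$
\mathcal D=\{\varphi\in H^2_N:\varphi\in I\text{ a.e.},\ f(\varphi)\in H\},\qquad
\mathcal D^\circ=\{\varphi\in H^2_N:\varphi(\overline\Omega)\subset I\}.
$$
Both sets are convex, and both equal $H^2_N$ in case (R). On $\mathcal D$ the energy is
$$
E(\varphi)=\tfrac12\|\omega\|^2+\eta G(\varphi),\qquad G(\varphi)=\int_\Omega\tfrac12|\nabla\varphi|^2+F(\varphi),
$$
and $E=+\infty$ on $V^*\setminus\mathcal D$. For $\varphi\in\mathcal D$ and $\mu\in H$ we write $\mu\in\partial E(\varphi)$ if
$$
\liminf_{s\downarrow0}\frac{E(\varphi+s(\chi-\varphi))-E(\varphi)}s\ge(\mu,\chi-\varphi)\qquad\text{for all }\chi\in\mathcal D.
$$
By Lemmas 2.2 and 2.5, this is equivalent to $\varphi\in\mathcal D^\circ$ together with the last line of (1.1) and its boundary conditions.

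A **weak solution** is a triple
$$
v\in C_w([0,T];H_\sigma)\cap L^2(0,T;V_\sigma),\quad \varphi\in H^1(0,T;V^*)\cap L^\infty(0,T;H^2_N),\quad \mu\in L^2(0,T;V)
$$
with the following properties. It attains the initial data. It satisfies the two evolution equations of (1.1) in $V_\sigma^*$ and $V^*$, and $\mu(t)\in\partial E(\varphi(t))$ for a.e. $t$. Finally, for every $t\in[0,T]$,
$$
\tfrac12\|v(t)\|^2+E(\varphi(t))+\int_0^t\!\!\int_\Omega 2\nu(\varphi)|Dv|^2+m(\varphi)|\nabla\mu|^2\le\tfrac12\|v_0\|^2+E(\varphi_0)+\int_0^t(u,v).\tag{1.2}
$$

Define
$$
Y=L^2(0,T;W_\sigma)\cap H^1(0,T;H_\sigma),\qquad Z=L^2(0,T;H^5_N)\cap H^1(0,T;V^*).
$$
Then $Y\times Z\subset C([0,T];V_\sigma\times H^2_N)$. A **strong solution** is a solution of (1.1) in the open convex set $\mathcal O=\{(v,\varphi)\in Y\times Z:\varphi(\overline Q)\subset I\}$. We use the same terms on subintervals $[\tau,T]$.

Put
$$
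N(\varphi)=-(2f'(\varphi)+\eta)\Delta\varphi-f''(\varphi)|\nabla\varphi|^2+(f'(\varphi)+\eta)f(\varphi),
$$
so that the last line of (1.1) reads $\mu=\Delta^2\varphi+N(\varphi)$.

The **adjoint system** for $(p,q)$ along a strong solution is
$$
\begin{aligned}
&-\partial_tp+P\Big[-\operatorname{div}(2\nu(\varphi)Dp)-\kappa(v\cdot\nabla)p+\kappa\textstyle\sum_ip_i\nabla v_i+q\nabla\varphi\Big]=0,\\
&-\langle\partial_tq,\chi\rangle-(\nabla\rho,\nabla\Delta\chi)+(\rho,N'(\varphi)\chi)\\
&\qquad+\int_\Omega\big(2\nu'(\varphi)Dv:Dp+\nabla\mu\cdot p-v\cdot\nabla q+m'(\varphi)\nabla\mu\cdot\nabla q\big)\chi=\alpha_1(\varphi-\varphi_Q,\chi),\\
&\rho=-\operatorname{div}(m(\varphi)\nabla q)-\nabla\varphi\cdot p,\qquad p(T)=0,\qquad q(T)=\alpha_2(\varphi(T)-\varphi_\Omega),
\end{aligned}\tag{1.3}
$$
for all $\chi\in H^3_N$. It is the adjoint system of [12] with one auxiliary variable eliminated.

### 1.3. New results

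Constants may always depend on $\Omega,F,\eta,\nu,m$.

**Theorem A (strict separation).** *Assume (L). Let $\varphi\in H^1(0,T;V^*)$, $\mu\in L^2(0,T;V)$ and $j\in L^\infty(0,T;H^d)$ satisfy, for a.e. $t$,*
$$
\langle\partial_t\varphi,\chi\rangle+(m(\varphi)\nabla\mu,\nabla\chi)=(j,\nabla\chi)\quad\text{for all }\chi\in V,
$$
$$
\mu\in\partial E(\varphi),\qquad E(\varphi)\le M,\qquad\|j\|\le M .
$$
*Here $H^d=L^2(\Omega)^d$. Then there is $C=C(M)$, independent of $T$, such that*
$$
\|\varphi(t)\|_\infty\le1-\exp\big(-C(1+t^{-3/8})\big)\qquad\text{for all }t\in(0,T].\tag{1.4}
$$
*If $\|\varphi(0)\|_\infty\le1-\delta_0<1$, then $\|\varphi\|_{C(\overline Q)}\le1-\delta$ for some $\delta=\delta(M,\delta_0)>0$. In particular, (1.4) holds for the three-dimensional weak solutions of [9].*

**Theorem B (state system).** *Assume (R) or (L). Let $v_0\in H_\sigma$, $\varphi_0\in\mathcal D$ and $u\in\mathcal U$, and put $r=8/(4-d)$.*

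1. *A weak solution exists. For every weak solution and every $\tau\in(0,T)$, the set $\varphi(\overline\Omega\times[\tau,T])$ is a compact subset of $I$, and $\varphi\in L^2(\tau,T;H^5_N)$.*
2. *Let $v_0\in V_\sigma$ and $\varphi_0\in\mathcal D^\circ$. There is at most one strong solution. A weak solution is strong if and only if $\kappa v\in L^r(0,T;L^4)$. Hence, if $d=2$ or $\kappa=0$, the weak solution is unique and strong.*
3. *For such data, the set $\mathcal U_s$ of controls admitting a strong solution is open in $\mathcal U$. The solution map $S:\mathcal U_s\to Y\times Z$ is $C^1$. It is $C^k$ if $\nu,m\in C^{k+1}$ and $F\in C^{k+4}(I)$, and real analytic if $\nu,m,F$ are.*

**Theorem C (optimal control).** *Assume (R) or (L), $v_0\in H_\sigma$ and $\varphi_0\in\mathcal D$. Then (CP) has a solution.*

*Let $(\bar u,v,\varphi,\mu)$ be any solution of (CP), and let $t_0\in[0,T)$ be such that $\kappa v\in L^r(t_0,T;L^4)$. If $d=2$ or $\kappa=0$, one can always take $t_0=0$. Then on every interval $[\tau,T]$ with $\tau>t_0$ the state is strong, and (1.3) has a unique solution with*
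$$
p\in L^2(\tau,T;W_\sigma)\cap H^1(\tau,T;H_\sigma),\qquad q\in C([\tau,T];H)\cap L^2(\tau,T;H^3_N).
$$
*Almost everywhere in $\Omega\times(t_0,T)$, and for each $i$,*
$$
\big(\alpha_3(\bar u_i-u_{Q,i})+p_i\big)(c-\bar u_i)\ge0\qquad\text{for all }c\in[u_i^-,u_i^+].\tag{1.5}
$$
*Thus, if $\alpha_3>0$, $\bar u$ is there the pointwise projection of $u_Q-p/\alpha_3$ onto $[u^-,u^+]$. If $t_0=0$, $v_0\in V_\sigma$ and $\varphi_0\in\mathcal D^\circ$, then $\tau=0$ is allowed.*

For $u\in\mathcal U_s$, let $\hat J(u)$ be the cost of $(u,S(u))$. The *critical cone* $\mathcal C(\bar u)$ consists of those $h\in\mathcal U$ such that $h_i\ge0$ where $\bar u_i=u_i^-$, $h_i\le0$ where $\bar u_i=u_i^+$, and $h_i=0$ where $(\nabla\hat J(\bar u))_i\ne0$.

**Theorem D (second-order conditions and generic uniqueness).** *Assume (R) or (L). Let $v_0\in V_\sigma$, $\varphi_0\in\mathcal D^\circ$, $\nu,m\in C^3$, $F\in C^6(I)$ and $\alpha_3>0$.*

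1. *Let $\bar u\in\mathcal U_{ad}\cap\mathcal U_s$. If $\bar u$ is a local minimizer of $\hat J$ on $\mathcal U_{ad}$, then $\hat J''(\bar u)[h,h]\ge0$ on $\mathcal C(\bar u)$. Conversely, suppose that (1.5) holds in $Q$ and that $\hat J''(\bar u)[h,h]>0$ on $\mathcal C(\bar u)\setminus\{0\}$. Then there is $c>0$ such that $\hat J(u)\ge\hat J(\bar u)+c\|u-\bar u\|_{\mathcal U}^2$ for all $u\in\mathcal U_{ad}$ near $\bar u$ in $\mathcal U$.*
2. *Let $d=2$ or $\kappa=0$. For $\zeta$ in an open dense subset of $\mathcal T$, the optimal control is unique and is a locally Lipschitz function of $\zeta$.*

The potentials of [12] are of type (R), if the differentiability hypotheses there are read as continuous differentiability. Theorems B and C therefore contain the control theorems of [12].

The results have three limits.

* For $d=3$ and $\kappa=1$, existence and separation are unconditional, but the optimality conditions need the stated Serrin condition.
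* Uniqueness of states is claimed only for the data in Theorem B(2).
* The generic set in Theorem D(2) involves perturbing $u_Q$ as well as the state targets.

**Idea of the proof of Theorem A.** Two applications of the maximum principle give the sublinear bound $\|\beta(\varphi)\|_\infty\lesssim(1+\|\mu\|)^{3/4}$. For a merely bounded flux $j$, no pointwise-in-time bound on $\mu$ is available. Instead, a monotonicity formula shows that each interval $(t-h,t)$ contains a time at which $\|\mu\|\lesssim\log(1/h)$. At that time the distance of $\varphi$ from $\pm1$ is at least $\exp(-C\log^{3/4}(1/h))$. For small $h$ this exceeds the $O(h^{1/12})$ by which $\varphi$ can move before time $t$.

## 2. The energy

We use three standard inequalities, valid for $d\le3$ and $y\in H_N^2$:
$$
\|ab\|_V\le C\|a\|_{W^{1,6}}\|b\|_V,\qquad
\|y\|_\infty\le C\|y\|^{1/4}\|y\|_{H^2}^{3/4}\le C\|y\|_*^{1/6}\|y\|_{H^2}^{5/6}.\tag{2.1}
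$$
Recall also that $H^2\subset W^{1,6}$. For $\varphi\in\mathcal D$,
$$
(-\Delta\varphi,f(\varphi))=\int_\Omega f'(\varphi)|\nabla\varphi|^2.\tag{2.2}
$$
In case (L), this follows by truncating $\beta$ at the levels $\pm k$ and using monotone convergence.

**Lemma 2.1.** *$E$ is bounded below and lower semicontinuous on $V^*$. On $\{E\le M\}$ we have $\|\varphi\|_{H^2}+\|f(\varphi)\|\le C(M)$.*

*Proof.* In case (R), the identity $(F/s^2)'=(sf-2F)/s^3$ shows that $F(s)/s^2\to+\infty$. So in both cases $F$ and $f'$ are bounded below, and $sf(s)\ge s^2-C$. Hence $\|\varphi\|_V^2\le(\omega,\varphi)+C$. By (2.2), $\|\Delta\varphi\|^2\le(\omega,-\Delta\varphi)+C\|\nabla\varphi\|^2$. Therefore
$$
\|\varphi\|_{H^2}+\|f(\varphi)\|\le C(1+\|\omega\|).
$$

We claim that $E\ge\frac14\|\omega\|^2-C$. This is clear if $\eta\ge0$. In case (L), $|\varphi|\le1$ gives $|G|\le C(1+\|\omega\|)$, which suffices. In case (R) with $\eta<0$, we argue as in [12]:
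$$
\eta G=\frac\eta2(\omega,\varphi)+\frac{|\eta|}2\int_\Omega\big(\varphi f(\varphi)-2F(\varphi)\big)\ge-\frac14\|\omega\|^2-C.
$$

Finally, let $\varphi_n\to\varphi$ in $V^*$ with $E(\varphi_n)\le M$. The convergence is then weak in $H^2$ and strong in $V\cap C(\overline\Omega)$. Fatou's lemma gives $\varphi\in\mathcal D$. Moreover $\omega_n\rightharpoonup\omega$ in $H$ and $G(\varphi_n)\to G(\varphi)$. So $E(\varphi)\le M$. ∎

**Lemma 2.2.** *Let $\varphi\in\mathcal D^\circ$ and $\mu\in H$. Then $\mu\in\partial E(\varphi)$ if and only if $\varphi\in H^4_N$ and $\mu=\Delta^2\varphi+N(\varphi)$. In that case $\omega\in H^2_N$ and the last line of (1.1) holds. If also $\mu\in V$, then*
$$
\|\varphi\|_{H^5}\le C(1+\|\mu\|_V).\tag{2.3}
$$
*The constant depends only on a bound for $\|\varphi\|_{H^2}$ and on a compact subset of $I$ containing the range of $\varphi$.*

*Proof.* The set $\mathcal D^\circ$ is open in $H^2_N$, and $E$ is $C^1$ on it. Since $f(\varphi)\in H^2_N$,
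$$
E'(\varphi)\chi=\big(\omega,-\Delta\chi+(f'(\varphi)+\eta)\chi\big)=(\Delta\varphi,\Delta\chi)+(N(\varphi),\chi),
$$
and $\|N(\varphi)\|\le C$. The first two assertions follow from the self-adjointness of the Neumann Laplacian.

By (2.1), $\|N(\varphi)\|_V\le C(1+\|\varphi\|_{H^3})$. Thus $\|\varphi\|_{H^5}\le C(1+\|\mu\|_V+\|\varphi\|_{H^3})$, and interpolation gives (2.3). ∎

**For the rest of this section and in Section 3, assume (L).** Convexity of the singular part of $E$ is also the basis of the uniqueness proof in [9].

**Lemma 2.3.** *There is $\Lambda\ge0$ such that $E+\Lambda\|\cdot\|_*^2$ is convex. Moreover:*

*(a) If $\mu\in\partial E(\varphi)$, then*
$$
E(\varphi)-E(\chi)\le(\mu,\varphi-\chi)+\Lambda\|\varphi-\chi\|_*^2\qquad\text{for all }\chi\in\mathcal D.\tag{2.4}
$$

*(b) If also $\mu\in V$ and $E(\varphi)\le M$, then $\|\mu\|_V\le C(M)(1+\|\nabla\mu\|)$.*

*(c) Let $\varphi\in H^1(0,T;V^*)$ and $\mu\in L^2(0,T;V)$, with $\mu\in\partial E(\varphi)$ a.e. Then $E(\varphi(\cdot))$ is absolutely continuous on $[0,T]$, with derivative $\langle\partial_t\varphi,\mu\rangle$.*

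*Proof.* Put $W=\frac12f^2+\eta F$. By (2.2),
$$
E(\varphi)=\frac12\|\Delta\varphi\|^2+\Big(\frac\eta2-\lambda\Big)\|\nabla\varphi\|^2+\int_\Omega\frac{|\nabla\varphi|^2}{1-\varphi^2}+\int_\Omega W(\varphi).\tag{2.5}
$$
The function $|\xi|^2/b$ is jointly convex and is nonincreasing in $b>0$, and $1-s^2$ is concave. So $(s,\xi)\mapsto|\xi|^2/(1-s^2)$ is convex.

Next, $W''=(f')^2+ff''+\eta f'\to+\infty$ at $\pm1$, so $W''$ is bounded below. For any $C$, interpolation shows that the quadratic form $\frac12\|\Delta y\|^2-C\|y\|_V^2+\Lambda\|y\|_*^2$ is nonnegative on $H^2_N$ when $\Lambda$ is large. This proves the convexity, and (a) follows.

(b) The function $\beta^2$ is convex. Jensen's inequality and Lemma 2.1 show that the mean value of $\varphi$ satisfies $|\overline\varphi|\le1-2\varepsilon$, with $\varepsilon=\varepsilon(M)>0$. Taking $\chi=\overline\varphi\pm\varepsilon$ in (2.4) gives $\varepsilon|\int_\Omega\mu|\le C+|(\mu-\overline\mu,\varphi)|$. Now apply Poincaré's inequality.

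(c) We use the chain rule [2, Lemme 3.3]. It states the following. Let $\Phi$ be proper, convex and lower semicontinuous on a Hilbert space, let $y\in H^1(0,T)$ and $g\in L^2(0,T)$ take values in that space, and let $g\in\partial\Phi(y)$ a.e. Then $\Phi(y)$ is absolutely continuous, with derivative $(g,y')$.

Apply this in $V^*$, with $\Phi=E+\Lambda\|\cdot\|_*^2$ and $g=B\mu+2\Lambda\varphi$. ∎

**Lemma 2.4.** *Let $y\in H^2_N$ solve $-\Delta y+by=g\in H$, where $b$ is measurable and $b\ge L$ for a constant $L\ge1$. Then*
$$
\|y\|_\infty\le CL^{-1/4}\|g\|,\qquad\|y\|\le C\|g\|_1,
$$
*with $C$ depending only on $\Omega$.*

*Proof.* Let $y_1=(L-\Delta)^{-1}|g|\ge0$. Test the difference of the equations for $\pm y$ and $y_1$ with $(\pm y-y_1)_+$. This gives $|y|\le y_1$.

We have $\|y_1\|\le\|g\|/L$ and $\|y_1\|_{H^2}\le C\|g\|$. By (2.1), $(L-\Delta)^{-1}:L^2\to L^\infty$ has norm at most $CL^{-1/4}$. By duality, the same bound holds from $L^1$ to $L^2$. ∎

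**Lemma 2.5.** *If $E(\varphi)\le M$ and $\mu\in\partial E(\varphi)$, then $\varphi\in\mathcal D^\circ$ and*
$$
\|\beta(\varphi)\|_\infty\le C(M)(1+\|\mu\|)^{3/4}.\tag{2.6}
$$

*Proof. Step 1: $\varphi\in\mathcal D^\circ$.* Let $w=-\Delta\varphi+\beta(\varphi)=\omega+\lambda\varphi$. For $k>0$, put $w_k=\max(-k,\min(w,k))$ and $z=w-w_k$.

There is $\varphi_k\in H^2_N$ such that
$$
-\Delta\varphi_k+\beta(\varphi_k)=w_k,\qquad|\varphi_k|\le\tanh k .
$$
To construct it, continue $\beta$ affinely outside $[-\tanh k,\tanh k]$ and solve the resulting strongly monotone problem. Testing with $(\pm\varphi_k-\tanh k)_+$ gives the bound.

Since $\beta'\ge1$, the difference $\psi=\varphi-\varphi_k$ solves $-\Delta\psi+b\psi=z$ with some $b\ge1$. By Lemma 2.4,
$$
\|\psi\|\le C\|z\|_1.\tag{2.7}
$$

In the rest of this step, constants may depend on $\varphi$ and $\mu$, but not on $k$. Write
$$
E(\varphi)=\tfrac12\|w\|^2-\lambda(w,\varphi)+\tfrac{\lambda^2}2\|\varphi\|^2+\eta G(\varphi),
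$$
and likewise for $\varphi_k$. We compare the terms. First,
$$
\tfrac12\|w\|^2-\tfrac12\|w_k\|^2\ge k\|z\|_1 .
$$
Second, since $|\varphi|,|\varphi_k|\le1$,
$$
|(w,\varphi)-(w_k,\varphi_k)|\le\|z\|_1+\|w\|\|\psi\|,\qquad \big|\|\varphi\|^2-\|\varphi_k\|^2\big|\le C\|\psi\| .
$$
Third, the convex functional $G+\frac\lambda2\|\cdot\|^2$ has the subgradients $w$ at $\varphi$ and $w_k$ at $\varphi_k$. Hence $|G(\varphi)-G(\varphi_k)|\le C\|\psi\|$.

Combining these estimates with (2.4), (2.7) and $|\psi|\le2$, we obtain
$$
(k-C)\|z\|_1\le E(\varphi)-E(\varphi_k)\le\|\mu\|\|\psi\|+\Lambda\|\psi\|_*^2\le C\|z\|_1 .
$$
For large $k$ this forces $z=0$, so $\varphi=\varphi_k\in\mathcal D^\circ$.

*Step 2: the estimate.* By Lemma 2.2, $\omega\in H^2_N$, and for every $L\ge1$,
$$
-\Delta\omega+(L+\beta'(\varphi))\omega=\mu+(L+\lambda-\eta)\omega .
$$
Since $\|\omega\|\le C(M)$, Lemma 2.4 gives $\|\omega\|_\infty\le C(M)L^{-1/4}(\|\mu\|+L)$. Choosing $L=1+\|\mu\|$, we get $\|w\|_\infty\le C(M)(1+\|\mu\|)^{3/4}$.

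For every $k>\|w\|_\infty$, (2.7) gives $\varphi=\varphi_k$. Hence $\|\beta(\varphi)\|_\infty\le\|w\|_\infty$. ∎

## 3. Proof of Theorem A

In this section constants depend on $M$, but not on $t$ or $T$. By Lemma 2.1, $E(\varphi(t))\le M$ and $\|\varphi(t)\|_{H^2}\le C$ for every $t$.

**Step 1: Hölder continuity in time.** By Lemma 2.3(c),
$$
\frac d{dt}E(\varphi)=-\int_\Omega m(\varphi)|\nabla\mu|^2+(j,\nabla\mu)\le-c\|\nabla\mu\|^2+C .
$$
Thus $\|\nabla\mu\|^2+\|\partial_t\varphi\|_*^2$ has integral at most $C$ over any time interval of length at most $1$. It follows that $\|\varphi(t)-\varphi(t')\|_*\le C|t-t'|^{1/2}$ for $|t-t'|\le1$. By (2.1),
$$
\|\varphi(t)-\varphi(t')\|_\infty\le C|t-t'|^{1/12}\qquad\text{for }|t-t'|\le1.\tag{3.1}
$$

**Step 2: freezing the mobility.** Fix $t\in(0,T]$, and put $a=m(\varphi(t))$. The weak Neumann operator $\mathcal A=-\operatorname{div}(a\nabla\,\cdot)$ is an isomorphism from the mean-zero subspace of $V$ onto $V_0^*=\{y\in V^*:\langle y,1\rangle=0\}$. Give $V_0^*$ the inner product
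$$
(y,z)_a=\langle y,\mathcal A^{-1}z\rangle .
$$
Its norm $|\cdot|_a$ is equivalent to $\|\cdot\|_*$, uniformly in $t$.

For $0\le s\le\min(t,1)$, define
$$
y(s)=\varphi(t-s)-\varphi(t),\qquad e(s)=E(\varphi(t-s))-E(\varphi(t)),\qquad\xi(s)=\mathcal A\mu(t-s).
$$
Mass is conserved, so $y(s)\in V_0^*$. Also $(\xi(s),z)_a=\langle z,\mu(t-s)\rangle$ for $z\in V^*_0$. The equation takes the form
$$
\xi=y'+g,\qquad\langle g(s),\chi\rangle=\big(j+(a-m(\varphi))\nabla\mu,\nabla\chi\big),
$$
where $j,\varphi,\mu$ are evaluated at time $t-s$.

Put $\sigma=|y'|_a$. For $0<s<h\le\min(t,1)$, (3.1) gives $|g|_a\le C(1+h^{1/12}|\xi|_a)$. Moreover $|\xi|_a\le\sigma+|g|_a$. So there is $h_*=h_*(M)\in(0,1]$ such that, with $h_0=\min(t,h_*)$,
$$
|g(s)|_a\le C\big(1+h^{1/12}\sigma(s)\big),\qquad\|\mu(t-s)\|_V\le C(1+\sigma(s))\tag{3.2}
$$
for every $h\le h_0$ and a.e. $s\in(0,h)$. The second bound uses Lemma 2.3(b).

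Parts (c) and (a) of Lemma 2.3 give, respectively,
$$
e'=(\xi,y')_a=\sigma^2+(g,y')_a,\qquad e\le(y',y)_a+(g,y)_a+C|y|_a^2.\tag{3.3}
$$

**Step 3: a monotonicity formula.** For $0<h\le h_0$, put $\varepsilon=h^{1/12}$ and
$$
\ell(h)=\int_0^h\sigma\,ds,\qquad R(h)=\int_0^h\ell\,ds=\int_0^h(h-s)\sigma\,ds,\qquad X(h)=\int_0^h(h-s)\sigma^2\,ds .
$$
We estimate $\int_0^he\,ds$ from both sides.

Since $e(0)=0$, the identity in (3.3) and the bound (3.2) give
$$
\int_0^he\,ds=\int_0^h(h-s)e'\,ds\ge(1-C\varepsilon)X(h)-CR(h).
$$
Next, $y(0)=0$, $|y(s)|_a\le\ell(s)$ and $\int_0^h\sigma\ell\,ds=\frac12\ell(h)^2$. So the inequality in (3.3) and the bound (3.2) give
$$
\int_0^he\,ds\le\tfrac12\ell(h)^2+CR(h)+C\varepsilon\,\ell(h)^2+Ch\,\ell(h)^2 .
$$
After decreasing $h_*$, we conclude that
$$
X\le\tfrac12(1+C\varepsilon)\ell^2+CR.\tag{3.4}
$$

Let $\Theta(h)=2R(h)/h^2$. This is the average of $\sigma$ over $(0,h)$ for the probability density $2(h-s)/h^2$. By the Cauchy–Schwarz inequality, $\Theta^2\le2X/h^2$. Hence (3.4) gives
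$$
\Theta^2\le(1+C\varepsilon)(\ell/h)^2+C\Theta,\qquad\text{and so}\qquad\Theta\le(1+C\varepsilon)\,\ell/h+C .
$$
Since $R'=\ell$, it follows that
$$
h\,\Theta'(h)=2\Big(\frac{\ell(h)}h-\Theta(h)\Big)\ge-Ch^{1/12}\Theta(h)-C .
$$
The function $h^{-11/12}$ is integrable on $(0,1)$, so the integrating factor $\exp(12Ch^{1/12})$ lies between $1$ and a constant. Also, by Step 1, $\Theta(h_0)\le2\ell(h_0)/h_0\le Ch_0^{-1/2}$. Integrating from $h$ to $h_0$ yields
$$
\Theta(h)\le C\big(h_0^{-1/2}+\log(1/h)\big)\qquad\text{for }0<h\le h_0.\tag{3.5}
$$

**Step 4: separation.** Let $K\ge2$, and put $b=Kh_0^{-1/2}$ and $h=e^{-b}$. Then $h\le h_0$, and (3.5) gives $\Theta(h)\le Cb$.

Since $\Theta(h)$ is an average of $\sigma$, we have $\sigma(s)\le\Theta(h)$ on a subset of $(0,h)$ of positive measure. By (3.2) and Lemma 2.5, there is $s\in(0,h)$ with $\|\beta(\varphi(t-s))\|_\infty\le Cb^{3/4}$.

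For $|x|<1$ we have $1-|x|\ge e^{-2|\beta(x)|}$. Together with (3.1), this gives
$$
1-\|\varphi(t)\|_\infty\ge\exp(-C_1b^{3/4})-C_2\exp(-b/12),
$$
where $C_1$ and $C_2$ do not depend on $K$. Choose $K$ so large that $C_2e^{-x/12}\le\frac12\exp(-C_1x^{3/4})$ for all $x\ge K$. Since $b\ge K$,
$$
1-\|\varphi(t)\|_\infty\ge\tfrac12\exp\big(-C_1K^{3/4}h_0^{-3/8}\big).
$$
This is (1.4). If $\|\varphi(0)\|_\infty\le1-\delta_0$, use (3.1) for $t\le c\delta_0^{12}$ and (1.4) afterwards.

**Step 5: the solutions of [9].** A weak solution in the sense of [9] solves the evolution equation with $m=1$ and $j=0$. It has $\varphi\in H^1(0,T;V^*)$, $\mu\in L^2(0,T;V)$ and bounded energy. For a.e. $t$ and all $\chi\in H^2_N$ it satisfies
$$
(\mu,\chi)=(\Delta\varphi,\Delta\chi)+(\eta-2\lambda)(\nabla\varphi,\nabla\chi)+\int_\Omega2\beta'(\varphi)\nabla\varphi\cdot\nabla\chi+\big(\beta''(\varphi)|\nabla\varphi|^2+W'(\varphi)\big)\chi ,
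$$
with every term integrable.

Apply the tangent-plane inequality pointwise to the convex function $|\xi|^2/(1-s^2)$ and the semiconvex function $W$ in (2.5), and integrate. This gives
$$
E(\chi)\ge E(\varphi)+(\mu,\chi-\varphi)-C\|\chi-\varphi\|_V^2\qquad\text{for all }\chi\in\mathcal D.
$$
So $\mu\in\partial E(\varphi)$. By Lemma 2.3(c) the energy is nonincreasing. Hence (1.4) holds for all $t>0$, with $C$ depending only on a bound for the initial energy. ∎

## 4. Weak solutions

**Lemma 4.1.** *Every weak solution is bounded in the spaces*
$$
v\in L^\infty(H_\sigma)\cap L^2(V_\sigma)\cap W^{1,4/3}(V_\sigma^*),\qquad\varphi\in L^\infty(H^2_N)\cap H^1(V^*),\qquad\mu\in L^2(V)
$$
*on $(0,T)$, in terms of upper bounds for $T$, $\|v_0\|$, $E(\varphi_0)$ and $\|u\|_{\mathcal U}$.*

*For $\tau\in(0,T)$, the range of $\varphi$ on $[\tau,T]$ lies in a compact subset of $I$, and $\varphi$ is bounded in $L^2(\tau,T;H^5_N)$. The compact set and the bound depend only on $\tau$ and the same quantities. If $\varphi_0\in\mathcal D^\circ$, then $\tau=0$ is allowed; in case (L) they then also depend on $1-\|\varphi_0\|_\infty$.*

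*Proof.* By (1.2), Gronwall's lemma and Lemma 2.1, the quantities $\|v\|$, $E(\varphi)$ and $\|\varphi\|_{H^2}$ are bounded. So $\nu(\varphi)$ and $m(\varphi)$ lie between positive constants. Then (1.2) and Korn's inequality bound $\nabla v$ and $\nabla\mu$ in $L^2(Q)$.

The mean of $\mu$ is controlled by Lemma 2.3(b) in case (L), and by $\int_\Omega\mu=\int_\Omega N(\varphi)$ in case (R). The equations then bound the time derivatives, since $\|\mu\nabla\varphi\|\le C\|\mu\|_V$ and $\|(v\cdot\nabla)v\|_{V_\sigma^*}\le C\|v\|^{1/2}\|\nabla v\|^{3/2}$.

In case (L), Theorem A applies with $j=\varphi v$. In both cases, (2.3) gives the $H^5$ bound. ∎

**Lemma 4.2.** *Let $(v_n,\varphi_n,\mu_n)$ be weak solutions with controls $u_n\rightharpoonup u$ in $\mathcal U$ and data $(v_0,\varphi_{0,n})$. Suppose that $\varphi_{0,n}\to\varphi_0$ in $H^2$ and $E(\varphi_{0,n})\to E(\varphi_0)<\infty$. Then a subsequence converges to a weak solution with control $u$ and data $(v_0,\varphi_0)$. Along it, $\varphi_n\to\varphi$ in $C(\overline Q)$.*

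*Proof.* We use Lemma 4.1 and the Aubin–Lions–Simon theorem [10]. Along a subsequence we have weak or weak-star convergence in the spaces of Lemma 4.1. In addition, for every $t$ and every $\tau>0$,
$$
v_n\to v\text{ in }L^2(Q),\qquad v_n(t)\rightharpoonup v(t)\text{ in }H_\sigma,
$$
$$
\varphi_n\to\varphi\text{ in }C(\overline Q)\cap C([0,T];V)\cap L^2(\tau,T;H^4).
$$
These convergences allow passage to the limit in both evolution equations and in the initial conditions.

On $[\tau,T]$, the ranges of the $\varphi_n$ lie in one compact subset of $I$. Hence $N(\varphi_n)\to N(\varphi)$ in $L^2(\tau,T;H)$, and $\mu=\Delta^2\varphi+N(\varphi)$. By Lemma 2.2, $\mu\in\partial E(\varphi)$ a.e.

Finally, $\int_0^t(u_n,v_n)\to\int_0^t(u,v)$, and the left side of (1.2) is lower semicontinuous. ∎

**Proof of Theorem B(1).** Only existence remains.

*Case (R).* Let $P_n$ and $\Pi_n$ be the projections onto the first $n$ eigenfunctions of $A$ and $B$. Solve the projected equations with data $(P_nv_0,\Pi_n\varphi_0)$ and
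$$
\mu_n=\Delta^2\varphi_n+\Pi_nN(\varphi_n).
$$
Testing with $v_n$ and $\mu_n$ gives (1.2) with equality, and $E(\Pi_n\varphi_0)\to E(\varphi_0)$.

The projections are uniformly bounded on $V_\sigma$, on $V$, and on their duals. So the proofs of (2.3) and Lemma 4.1 apply with $\tau=0$, uniformly in $n$. The approximate solutions are therefore global, and we pass to the limit as in Lemma 4.2.

*Case (L), with $\varphi_0\in\mathcal D^\circ$.* By Lemma 4.1 there is $\delta\in(0,1-\|\varphi_0\|_\infty]$ such that every weak solution with these data, on any interval $[0,T']\subset[0,T]$, satisfies $|\varphi|\le1-\delta$.

Choose $\tilde F\in C^5(\mathbb R)$ equal to $F$ for $|s|\le1-\delta/4$ and equal to $s^4$ for $|s|\ge2$. It is of type (R), so it admits a weak solution, and $\varphi\in C(\overline Q)$.

Suppose that $\|\varphi(t)\|_\infty$ reaches $1-\delta/2$, and let $T'$ be the first such time. By Lemma 2.2, the solution is a weak solution for $F$ on $[0,T']$. This contradicts the choice of $\delta$. So the level $1-\delta/2$ is never reached, and we have a weak solution for $F$ on $[0,T]$.

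*Case (L), with $\varphi_0\in\mathcal D$.* Put $\varphi_{0,n}=(1-1/n)\varphi_0\in\mathcal D^\circ$. Since $|\beta(\varphi_{0,n})|\le|\beta(\varphi_0)|$, the energies converge. Apply Lemma 4.2. ∎

## 5. Strong solutions and the control-to-state map

### 5.1. Linear tools

We use the following standard form of Lions' theorem.

**Lemma 5.1.** *Let $\mathcal V\subset\mathcal H\subset\mathcal V^*$ be a separable Hilbert triple. Let $L_1(t)$ and $L_2(t)$ be measurable families of linear operators such that, for some $a\in L^2(0,T)$ and $c>0$,*
$$
\|L_1y\|_{\mathcal V^*}\le C\|y\|_{\mathcal V}+a\|y\|_{\mathcal H},\qquad\langle L_1y,y\rangle\ge c\|y\|_{\mathcal V}^2-a^2\|y\|_{\mathcal H}^2,\qquad\|L_2y\|_{\mathcal H}\le a\|y\|_{\mathcal V}.
$$
*For $g\in L^2(0,T;\mathcal V^*)$ and $y_0\in\mathcal H$, the problem $y'+(L_1+L_2)y=g$, $y(0)=y_0$, has a unique solution in $L^2(0,T;\mathcal V)\cap C([0,T];\mathcal H)$. It depends continuously on $(g,y_0)$. If $L_2=0$, then $y'\in L^2(0,T;\mathcal V^*)$.*

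*Proof.* Galerkin approximations satisfy
$$
\frac d{dt}\|y\|_{\mathcal H}^2+c\|y\|_{\mathcal V}^2\le Ca^2\|y\|_{\mathcal H}^2+C\|g\|_{\mathcal V^*}^2 .
$$
This yields a solution in $L^2(\mathcal V)\cap L^\infty(\mathcal H)$. Any such solution has $y'\in L^2(\mathcal V^*)+L^1(\mathcal H)$. By mollification in time, functions in this class are continuous in $\mathcal H$ and obey the usual integration-by-parts formula. So the inequality holds for every solution, which gives uniqueness. ∎

Call $K(t)$ *of lower order* if for every $\varepsilon>0$ there is $a_\varepsilon\in L^2(0,T)$ with
$$
\|K(t)y\|_{\mathcal V^*}\le\varepsilon\|y\|_{\mathcal V}+a_\varepsilon(t)\|y\|_{\mathcal H}.
$$
Adding such an operator to $L_1$ preserves the hypotheses of Lemma 5.1.

Let $A_\varphi w=-P\operatorname{div}(2\nu(\varphi)Dw)$. For $\varphi$ in a bounded subset of $H^2$ and $w\in W_\sigma$,
$$
\|A_\varphi w\|\le C\|Aw\|,\qquad(A_\varphi w,Aw)\ge c\|Aw\|^2-C\|w\|^2.\tag{5.1}
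$$
The first bound follows from (2.1). For the second we treat the pressure as in [7]. Write $-\Delta w=Aw+\nabla\pi_w$, with $\pi_w$ of mean zero. Then
$$
(A_\varphi w,Aw)=(\nu(\varphi)Aw,Aw)-\big(\pi_w\nabla\nu(\varphi)+2Dw\,\nabla\nu(\varphi),Aw\big).
$$
We have $\|\nabla\nu(\varphi)\|_6\le C$. The map $w\mapsto(\pi_w,Dw)$ is bounded from $W_\sigma$ to $H^1$, hence compact into $L^3$. Therefore $\|\pi_w\|_3+\|Dw\|_3\le\varepsilon\|Aw\|+C_\varepsilon\|w\|$, and (5.1) follows.

Thus $A_\varphi$ is an admissible $L_1$ for the triple $W_\sigma\subset V_\sigma\subset H_\sigma$, with pairing $(g,Aw)$.

**Lemma 5.2.** *Let $(v,\varphi,\mu)$ be a weak solution and let $\tau\in[0,T)$. Suppose that $v(\tau)\in V_\sigma$, $\varphi(\tau)\in\mathcal D^\circ$ and $\kappa v\in L^r(\tau,T;L^4)$. Then the solution is strong on $[\tau,T]$.*

*Proof.* Lemma 4.1 gives the required properties of $\varphi$, and $\mu\nabla\varphi\in L^2(Q)$. Consider the linear problem
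$$
\partial_tw+A_\varphi w+\kappa P(v\cdot\nabla)w=P(\mu\nabla\varphi+u),\qquad w(\tau)=v(\tau).
$$
The transport term is of lower order, because
$$
\|(v\cdot\nabla)w\|\le C\|v\|_4\|w\|_{H^1}^{1-d/4}\|w\|_{H^2}^{d/4}\le\varepsilon\|w\|_{H^2}+C_\varepsilon\|v\|_4^{r/2}\|w\|_{H^1}.
$$
So there is a solution $w\in L^2(\tau,T;W_\sigma)\cap H^1(\tau,T;H_\sigma)$.

The difference $v-w$ solves the homogeneous problem in $V_\sigma^*$. Its time derivative lies in $L^2(\tau,T;V^*_\sigma)$; when $\kappa=1$ this uses $v,w\in L^4(\tau,T;L^4)$. Testing with $v-w$ gives $v=w$. ∎

### 5.2. Proof of Theorem B(2) and B(3)

With $\mu=\Delta^2\varphi+N(\varphi)$, define
$$
\mathcal F:\mathcal O\to L^2(0,T;H_\sigma)\times L^2(0,T;V^*)\times V_\sigma\times H^2_N,
$$
$$
\mathcal F(v,\varphi)=\Big(\partial_tv+A_\varphi v+P[\kappa(v\cdot\nabla)v-\mu\nabla\varphi],\ \ \partial_t\varphi+v\cdot\nabla\varphi-\operatorname{div}(m(\varphi)\nabla\mu),\ \ v(0),\ \ \varphi(0)\Big).
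$$

*Smoothness.* Let $g\in C^{k+1}(I)$. Superposition by $g$ and by $g'$ is $C^k$ on the open set of $I$-valued functions in $C(\overline Q)$. Since $\nabla g(\varphi)=g'(\varphi)\nabla\varphi$, the map $(v,\varphi)\mapsto g(\varphi)$ is $C^k$ from $\mathcal O$ to $C([0,T];W^{1,6})$. It is analytic if $g$ is.

The map $N:\mathcal O\to L^2(0,T;V)$ and all terms of $\mathcal F$ are compositions of such maps with bounded multilinear maps. Boundedness follows from (2.1) and
$$
\|\nabla\varphi\cdot\nabla\psi\|_V\le C\|\varphi\|_{H^2}\|\psi\|_{H^3},\qquad\|ab\|\le C\|a\|_V\|b\|_V .
$$
So $\mathcal F$ has the smoothness claimed for $S$.

By continuity of $N$ and approximation by functions smooth in time, $\frac d{dt}E(\varphi)=\langle\partial_t\varphi,\mu\rangle$ on $\mathcal O$. Hence strong solutions are weak solutions, with equality in (1.2).

*The derivative is invertible.* Put $\theta=\Delta^2\psi+N'(\varphi)\psi$. The first two components of $\mathcal F'(v,\varphi)(w,\psi)$ are
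$$
\begin{aligned}
&\partial_tw+A_\varphi w+P\big[\kappa(v\cdot\nabla)w+\kappa(w\cdot\nabla)v-\operatorname{div}(2\nu'(\varphi)\psi Dv)-\theta\nabla\varphi-\mu\nabla\psi\big],\\
&\partial_t\psi-\operatorname{div}\big(m(\varphi)\nabla\theta+m'(\varphi)\psi\nabla\mu\big)+v\cdot\nabla\psi+w\cdot\nabla\varphi .
\end{aligned}\tag{5.2}
$$
With $f$ and its derivatives evaluated at $\varphi$,
$$
N'(\varphi)\psi=-(2f'+\eta)\Delta\psi-2f''\nabla\varphi\cdot\nabla\psi+\big[((f'+\eta)f)'-2f''\Delta\varphi-f'''|\nabla\varphi|^2\big]\psi .
$$
Therefore
$$
\|N'(\varphi)\psi\|\le C\|\psi\|_{H^2},\qquad\|N'(\varphi)\psi\|_V\le C\big(\|\psi\|_{H^3}+\|\varphi\|_{H^3}\|\psi\|_{H^2}\big).\tag{5.3}
$$

We apply Lemma 5.1 with
$$
\mathcal V=W_\sigma\times H^5_N,\qquad\mathcal H=V_\sigma\times H^2_N,\qquad\mathcal V^*=H_\sigma\times V^*,
$$
and pairing $(g_1,Aw)+\langle g_2,B^2\psi\rangle$. The principal part is $\big(A_\varphi w,-\operatorname{div}(m(\varphi)\nabla\Delta^2\psi)\big)$. It is admissible by (5.1), interpolation, and the estimate
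$$
(m(\varphi)\nabla\Delta^2\psi,\nabla B^2\psi)\ge c\|\psi\|_{H^5}^2-C\|\psi\|_{H^4}^2 .
$$

By (2.1) and (5.3), the terms containing $v$ or $\mu$, and the term $w\cdot\nabla\varphi$, have $\mathcal V^*$ norm at most
$$
C\big(1+\|v\|_{H^2}+\|\mu\|_V\big)\|(w,\psi)\|_{\mathcal H}.
$$
The remaining terms satisfy
$$
\|\theta\nabla\varphi\|+\|m(\varphi)\nabla (N'(\varphi)\psi)\|\le C\big(\|\psi\|_{W^{4,3}}+\|\varphi\|_{H^3}\|\psi\|_{H^2}\big).
$$
Since $H^5\subset W^{4,3}$ is compact, all these terms are of lower order. So Lemma 5.1, with $L_2=0$, shows that $\mathcal F'(v,\varphi)$ is an isomorphism.

*Injectivity.* Suppose that $\mathcal F(y_0)=\mathcal F(y_1)$, and put $y_s=y_0+s(y_1-y_0)\in\mathcal O$. Then
$$
\int_0^1\mathcal F'(y_s)\,ds\,(y_1-y_0)=0.
$$
The preceding estimates are uniform in $s$, so the averaged operator also satisfies the hypotheses of Lemma 5.1. Hence $y_1=y_0$.

*Conclusion.* By the inverse function theorem, $\mathcal F$ is a diffeomorphism onto an open set, and its inverse has the same smoothness. Since $S(u)=\mathcal F^{-1}(Pu,0,v_0,\varphi_0)$, this proves B(3).

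B(2) follows from injectivity, Lemma 5.2 and $Y\subset L^\infty(0,T;L^4)$. When $d=2$, every weak solution has $v\in L^4(Q)$, by Ladyzhenskaya's inequality. ∎

## 6. Proof of Theorem C

**Lemma 6.1.** *Along a strong solution on $[0,T]$, the system (1.3) has a unique solution with $p\in Y$ and $q\in C([0,T];H)\cap L^2(0,T;H^3_N)$. Moreover,*
$$
\nabla\hat J(u)=\alpha_3(u-u_Q)+p.\tag{6.1}
$$

*Proof.* Reverse time, and use Lemma 5.1 with
$$
\mathcal V=W_\sigma\times H^3_N,\qquad\mathcal H=V_\sigma\times H,\qquad\mathcal V^*=H_\sigma\times H_N^{-3}.
$$
Since $\varphi$ and $m(\varphi)$ are bounded in $H^2$, expanding $\nabla\rho$ gives
$$
\|\rho\|+\|\nabla\rho+m(\varphi)\nabla\Delta q\|\le C\big(\|q\|_{W^{2,4}}+\|p\|_{W^{1,4}}\big).\tag{6.2}
$$
Here we used $W^{1,4}\subset L^\infty$.

The principal part consists of $A_\varphi p$ and the form $(m(\varphi)\nabla\Delta q,\nabla\Delta\chi)$. It is admissible by (5.1) and elliptic regularity. The embeddings $H^3\subset W^{2,4}$ and $H^2\subset W^{1,4}$ are compact. So by (6.2) and (5.3), the other terms containing $\rho$ are of lower order.

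The following bounds, together with $L^1\subset H_N^{-3}$, show that the terms on their left sides are also of lower order:
$$
\|(v\cdot\nabla)p\|+\Big\|\sum_ip_i\nabla v_i\Big\|+\|q\nabla\varphi\|\le C\big(\|v\|_{H^2}\|p\|_{H^1}+\|q\|_V\big),
$$
$$
\|\nu'(\varphi)Dv:Dp\|_1+\|\nabla\mu\cdot p\|_1+\|v\cdot\nabla q\|_1\le C\big((1+\|\mu\|_V)\|p\|_{H^1}+\|q\|_V\big).
$$
The one remaining term is taken as $L_2$, since $\|m'(\varphi)\nabla\mu\cdot\nabla q\|\le C\|\mu\|_V\|q\|_{H^3}$. Lemma 5.1 gives existence and uniqueness. As $L_2$ has no velocity component, $p\in Y$.

Now let $(w,\psi)=S'(u)h$. Then the two expressions in (5.2) equal $Ph$ and $0$, and $(w,\psi)(0)=0$. Test them with $p$ and $q$ in the ordinary $L^2$ duality. The terms containing $\theta$ add up to
$$
(m(\varphi)\nabla\theta,\nabla q)-(\theta\nabla\varphi,p)=(\theta,\rho)=-(\nabla\Delta\psi,\nabla\rho)+(N'(\varphi)\psi,\rho).
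$$
We also have
$$
-(\mu\nabla\psi,p)=(\nabla\mu\cdot p,\psi),\quad (v\cdot\nabla\psi,q)=-(v\cdot\nabla q,\psi),\quad((v\cdot\nabla)w,p)=-((v\cdot\nabla)p,w).
$$
So the spatial terms coincide with those of (1.3) tested with $(w,\psi)$. Subtract the two identities and integrate by parts in time. The result is
$$
\int_0^T(h,p)=\alpha_1\int_0^T(\varphi-\varphi_Q,\psi)+\alpha_2(\varphi(T)-\varphi_\Omega,\psi(T)),
$$
which gives (6.1). ∎

*Existence of an optimal control.* By Theorem B(1) there are admissible pairs. The set $\mathcal U_{ad}$ is weakly sequentially compact. Apply Lemma 4.2 to a minimizing sequence. The two tracking terms converge, and the control term is weakly lower semicontinuous. So the limit is optimal.

*Optimality conditions.* For a.e. $\tau\in(t_0,T)$ we have $v(\tau)\in V_\sigma$. By Theorem B(1), $\varphi(\tau)\in\mathcal D^\circ$. Fix such a $\tau$. By Lemma 5.2 the state is strong on $[\tau,T]$.

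Given $u\in\mathcal U_{ad}$, put
$$
u_s=\bar u+s(u-\bar u)\mathbf 1_{(\tau,T)}\in\mathcal U_{ad},\qquad 0\le s\le1.
$$
Apply Theorem B(3) on $[\tau,T]$. For small $s$ it gives a strong solution with control $u_s$ and data $(v(\tau),\varphi(\tau))$. Attach this solution to the optimal state on $[0,\tau]$. The result is a weak solution on $[0,T]$, because (1.2) holds at time $\tau$ and the energy equality holds afterwards.

Its cost is at least the optimal cost. Differentiating at $s=0$ and using Lemma 6.1 on $[\tau,T]$ gives
$$
\int_\tau^T\big(\alpha_3(\bar u-u_Q)+p,\ u-\bar u\big)\,dt\ge0\qquad\text{for all }u\in\mathcal U_{ad}.
$$
Choose $u_i=u_i^\pm$ on an arbitrary measurable set and $u=\bar u$ otherwise. This yields (1.5) on $\Omega\times(\tau,T)$.

By uniqueness, the adjoint states for different $\tau$ agree on their common interval. Let $\tau\downarrow t_0$. If $t_0=0$, $v_0\in V_\sigma$ and $\varphi_0\in\mathcal D^\circ$, the argument applies directly with $\tau=0$. ∎

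## 7. Proof of Theorem D

In this section norms and inner products of controls are those of $\mathcal U$. By Theorem B(3), $\hat J$ is $C^2$ on $\mathcal U_s$. Part (1) follows the usual scheme for box constraints; see Casas and Tröltzsch [3].

**A compactness property.** Write $\hat J(u)=J_0(u)+\frac{\alpha_3}2\|u-u_Q\|^2$. Choose a closed ball in $\mathcal U_s$, centred at $\bar u$, on which $S$ is bounded.

Let $u_n\rightharpoonup u$ in this ball. Every limit of $S(u_n)$ provided by Lemma 4.2 has velocity in $Y$, so it equals $S(u)$ by Theorem B(2). Hence $J_0$ is weakly sequentially continuous on the ball.

Since $J_0$ is $C^2$,
$$
J_0''(\bar u)[h,h]=\lim_{s\to0}s^{-2}\big(J_0(\bar u+sh)+J_0(\bar u-sh)-2J_0(\bar u)\big)
$$
uniformly for $\|h\|\le1$. So this quadratic form is also weakly sequentially continuous. Consequently, if $\|h_n\|=1$ and $h_n\rightharpoonup h$, then
$$
\hat J''(\bar u)[h_n,h_n]\to\hat J''(\bar u)[h,h]+\alpha_3(1-\|h\|^2).\tag{7.1}
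$$
This limit is positive whenever $h\in\mathcal C(\bar u)$ and $\hat J''(\bar u)$ is positive on $\mathcal C(\bar u)\setminus\{0\}$.

**Necessity.** Let $h\in\mathcal C(\bar u)$. Put $h_i^n=h_i$ where $|h_i|\le n$ and neither $\bar u_i-u_i^-$ nor $u_i^+-\bar u_i$ lies in $(0,1/n)$. Put $h^n_i=0$ elsewhere.

Then $h^n\to h$ and $\hat J'(\bar u)h^n=0$. Also $\bar u+sh^n\in\mathcal U_{ad}$ for $0\le s\le n^{-2}$. Taylor's formula gives $\hat J''(\bar u)[h^n,h^n]\ge0$, and we let $n\to\infty$.

The same argument shows that quadratic growth with constant $c$ implies $\hat J''(\bar u)[h,h]\ge2c\|h\|^2$ on $\mathcal C(\bar u)$.

**Sufficiency.** Suppose that quadratic growth fails. Then there are $u_n=\bar u+s_nh_n\in\mathcal U_{ad}$ with $s_n\downarrow0$, $\|h_n\|=1$, $h_n\rightharpoonup h$ and
$$
s_n^{-1}\hat J'(\bar u)h_n+\tfrac12\hat J''(\bar u)[h_n,h_n]\le o(1).
$$
By (1.5), $\hat J'(\bar u)h_n\ge0$. Hence $\hat J'(\bar u)h=0$ and $\limsup\hat J''(\bar u)[h_n,h_n]\le0$.

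The limit $h$ satisfies the sign conditions in the definition of $\mathcal C(\bar u)$. So $(\nabla\hat J(\bar u))_ih_i\ge0$ a.e., by (1.5). The sum of these products has integral zero, so $h\in\mathcal C(\bar u)$. This contradicts (7.1).

**Generic uniqueness.** Now $\mathcal U_s=\mathcal U$. Put $\Gamma(u)=(\varphi,\varphi(T),u)\in\mathcal T$. Then $\hat J_\zeta(u)=\frac12|\Gamma(u)-\zeta|_\alpha^2$, where $|\cdot|_\alpha$ is the seminorm with weights $\alpha_1,\alpha_2,\alpha_3$. We adapt the classical device of moving a point towards its nearest point in a set, as in Stechkin [11].

Fix $\zeta\in\mathcal T$ and an optimal control $\bar u$ for it. For $s\in(0,1)$, set
$$
e_i=\mathbf 1_{\{\bar u_i=u_i^+\}}-\mathbf 1_{\{\bar u_i=u_i^-\}},\qquad\zeta^*=\zeta+s(\Gamma(\bar u)-\zeta)+s(0,0,e).
$$
Expanding the squares gives, for all $u\in\mathcal U$,
$$
\hat J_{\zeta^*}(u)-\hat J_{\zeta^*}(\bar u)=(1-s)\big(\hat J_\zeta(u)-\hat J_\zeta(\bar u)\big)+\frac s2|\Gamma(u)-\Gamma(\bar u)|_\alpha^2-s\alpha_3(e,u-\bar u).
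$$
For $u\in\mathcal U_{ad}$ we have $(e,u-\bar u)\le0$, and therefore
$$
\hat J_{\zeta^*}(u)\ge\hat J_{\zeta^*}(\bar u)+\frac{s\alpha_3}2\|u-\bar u\|^2.\tag{7.2}
$$

Moreover, $\nabla\hat J_{\zeta^*}(\bar u)=(1-s)\nabla\hat J_\zeta(\bar u)-s\alpha_3e$. Its $i$-th component is negative where $e_i=1$ and positive where $e_i=-1$. So the critical cone for $\zeta^*$ is the subspace
$$
\mathcal C^*=\{h:h_i=0\text{ on }M_i\text{ for each }i\},\qquad M_i=\{\bar u_i=u_i^-\}\cup\{\bar u_i=u_i^+\}.
$$
By (7.2) and the necessity argument, $\hat J''_{\zeta^*}(\bar u)$ is positive on $\mathcal C^*\setminus\{0\}$.

*Claim.* There are an open neighbourhood of $\zeta^*$ and a constant $C$ such that
$$
\|u'-u''\|\le C\|\zeta'-\zeta''\|_{\mathcal T}
$$
whenever $\zeta',\zeta''$ lie in that neighbourhood and $u',u''$ are optimal for them.

Suppose not. Then there are $\zeta_n',\zeta_n''\to\zeta^*$ and optimal controls $u_n'\ne u_n''$ with $\|\zeta'_n-\zeta''_n\|_{\mathcal T}=o(\|u'_n-u''_n\|)$. The set $\Gamma(\mathcal U_{ad})$ is bounded, so the corresponding costs converge to $\hat J_{\zeta^*}$ uniformly on $\mathcal U_{ad}$. By (7.2), $u_n',u_n''\to\bar u$.

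Along a subsequence, $h_n=(u_n'-u_n'')/\|u_n'-u_n''\|\rightharpoonup h$. Adding the two variational inequalities gives
$$
\big(\nabla\hat J_{\zeta_n'}(u_n')-\nabla\hat J_{\zeta_n''}(u_n''),\ h_n\big)\le0 .
$$
The map $(u,\zeta)\mapsto\nabla\hat J_\zeta(u)$ is $C^1$. Dividing by $\|u_n'-u_n''\|$, we get
$$
\limsup_{n\to\infty}\hat J''_{\zeta^*}(\bar u)[h_n,h_n]\le0.
$$

Along a further subsequence, both gradients converge a.e. to $\nabla\hat J_{\zeta^*}(\bar u)$. At a.e. point of $M_i$, either $u_i^-=u_i^+$ or the $i$-th component of this limit has a strict sign. In both cases (1.5) forces $u'_{n,i}=u''_{n,i}=\bar u_i$ at that point for large $n$.

Thus $h_{n,i}\to0$ a.e. on $M_i$, and so $h\in\mathcal C^*$. This contradicts (7.1) and proves the claim.

Taking $\zeta'=\zeta''$ in the claim gives uniqueness of the optimal control near $\zeta^*$. Since $\zeta$ was arbitrary and $\zeta^*\to\zeta$ as $s\to0$, the union of these neighbourhoods is open and dense in $\mathcal T$. ∎

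## References

Standard facts on the Stokes operator and the solenoidal spaces can be found in [8].

1. M. Bag, *Optimal control of a higher-order Cahn–Hilliard equation coupled with Brinkman equation*, arXiv:2512.07682.
2. H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.
3. E. Casas and F. Tröltzsch, *Second order analysis for optimal control problems: improving results expected from abstract theory*, SIAM J. Optim. 22 (2012), 261–279.
4. W. Chen, J. Jing and H. Wu, *A uniquely solvable, positivity-preserving and unconditionally energy stable numerical scheme for the functionalized Cahn–Hilliard equation with logarithmic potential*, arXiv:2210.08501.
5. P. Colli, G. Gilardi, A. Signori and J. Sprekels, *Curvature effects in pattern formation: well-posedness and optimal control of a sixth-order Cahn–Hilliard equation*, SIAM J. Math. Anal. 56 (2024), 4928–4969.
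6. P. Colli, G. Gilardi, A. Signori and J. Sprekels, *Optimal velocity control of a Brinkman–Cahn–Hilliard system with curvature effects*, arXiv:2601.05820.
7. A. Giorgini, A. Miranville and R. Temam, *Uniqueness and regularity for the Navier–Stokes–Cahn–Hilliard system*, SIAM J. Math. Anal. 51 (2019), 2535–2574.
8. H. Sohr, *The Navier–Stokes Equations: An Elementary Functional Analytic Approach*, Birkhäuser, 2001.
9. G. Schimperna and H. Wu, *On a class of sixth-order Cahn–Hilliard-type equations with logarithmic potential*, SIAM J. Math. Anal. 52 (2020), 5155–5195; arXiv:1909.01816.
10. J. Simon, *Compact sets in the space $L^p(0,T;B)$*, Ann. Mat. Pura Appl. 146 (1987), 65–96.
11. S. B. Stechkin, *Approximation properties of sets in normed linear spaces*, Rev. Math. Pures Appl. 8 (1963), 5–18.
12. A. Signori and H. Wu, *Optimal control of a Navier–Stokes–Cahn–Hilliard system for membrane-fluid interaction*, arXiv:2509.22069.
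13. H. Wu and Y. Yang, *Well-posedness of a hydrodynamic phase-field system for functionalized membrane-fluid interaction*, Discrete Contin. Dyn. Syst. Ser. S 15 (2022), 2345–2389.
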